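# The automorphism groups of pseudo H-type algebras from three traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furutani and Markina determined the automorphism groups of pseudo H-type Lie algebras by a case analysis over fifty signatures. We prove their theorem by one argument, valid for every signature and every admissible module. The group in question is the unitary group of an algebra with involution. Three traces, computed by averaging over a finite group, give its size, its type and its signature.

## 1. Introduction

### The theorem

Let $n=r+s\ge1$. Let $z_1,\dots,z_n$ be an orthonormal basis of $Z=\mathbb R^{r,s}$, with $\varepsilon_i=\langle z_i,z_i\rangle$ equal to $1$ for $i\le r$ and to $-1$ for $i>r$.

An *admissible module* is a finite-dimensional real vector space $V\neq0$ with a nondegenerate symmetric form $\langle\cdot,\cdot\rangle$ and skew-adjoint operators $J_z$, linear in $z\in Z$, such that $J_z^2=-\langle z,z\rangle$. Thus the operators $J_i=J_{z_i}$ anticommute and $J_i^2=-\varepsilon_i$. The module is *minimal* if it has the least possible dimension $d=d(r,s)$.

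The *pseudo H-type algebra* $\mathfrak n_{r,s}(V)$ is $V\oplus Z$, with $Z$ central and
$$\langle z,[x,y]\rangle=\langle J_zx,y\rangle\qquad(x,y\in V,\ z\in Z).$$
The group to be determined is
$$G=\{A\in \mathrm{GL}(V): [Ax,Ay]=[x,y]\text{ for all }x,y\in V\}.$$
This is the group $\mathrm{Aut}^0$ of [FM]. The condition $\det A=1$ imposed there is automatic, since $A$ preserves the symplectic form $\langle J_1x,y\rangle$.

We shall prove that $V$ is an orthogonal sum of minimal modules, say $\ell$ of them. We shall also prove that, for $r\equiv3\pmod4$, the form $\langle J_1\cdots J_rx,y\rangle$ is symmetric and definite on every minimal module. The parameters of $V$ are as follows.

- If $r\not\equiv3\pmod 4$, put $p=\ell$ and $\delta=0$.
- If $r\equiv3\pmod4$, let $p$ and $q$ count the summands on which this form is positive and negative, and put $\delta=p-q$.

**Theorem 1** (Furutani–Markina). *The group $G$ is isomorphic to the entry of Table 1, extended to all $(r,s)$ with periods $(8,0)$, $(0,8)$ and $(4,4)$.*

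**Table 1.** A square denotes the direct product of two copies.

| $r$ | $s=0$ | $s=1$ | $s=2$ | $s=3$ |
|---|---|---|---|---|
| 0 | GL(p,ℝ) | Sp(2p,ℝ) | Sp(2p,ℂ) | Sp(p,p) |
| 1 | Sp(2p,ℝ) | Sp(2p,ℝ)² | Sp(2p,ℝ) | U(p,p) |
| 2 | Sp(2p,ℂ) | Sp(4p,ℝ) | GL(2p,ℝ) | O(p,p) |
| 3 | Sp(p,q) | U(2p,2q) | O(2p,2q) | O(p,q)² |
| 4 | GL(p,ℍ) | O\*(4p) | O(2p,ℂ) | O(p,p) |
| 5 | O\*(2p) | O\*(2p)² | O\*(2p) | U(p,p) |
| 6 | O(p,ℂ) | O\*(2p) | GL(p,ℍ) | Sp(p,p) |
| 7 | O(p,q) | U(p,q) | Sp(p,q) | Sp(p,q)² |

This is Table 3 of [FM], whose other entries are translates of these. (At $(0,2)$ that table prints Sp(2,ℂ), while the text proves Sp(2p,ℂ).)

The parameters are also those of [FM]. For $r\equiv3\pmod4$, their $p$ and $q$ count copies of one minimal module carrying a scalar product and its negative. When $s\equiv0\pmod4$, they first identify $(J,\langle\cdot,\cdot\rangle)$ with $(-J,-\langle\cdot,\cdot\rangle)$. Our form changes sign with the scalar product and is unaffected by this identification. So the two pairs $(p,q)$ agree up to order, which does not affect the table.

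### Previous work

The algebras were introduced by Kaplan [K] for $s=0$ and by Ciatti [C] in general. For $s=0$, Riehm [R] found the isometric automorphisms and Saal [S] found all automorphisms; see also [KT].

For general $(r,s)$, the only proof of Theorem 1 that I know is that of [FM], which is still the reference in recent work [FMN]. It uses the classification of admissible modules and of the Lie algebras [C, FM1, FM2], integral bases, systems of commuting involutions, an extension theorem and a periodicity theorem. It then treats fifty basic signatures by matrix computations.

Analogous groups for *symmetric* brackets were tabulated by Kogiso and Sato [KS], at the level of Lie algebras, and by Gall and Mohaupt [GM].

### What is new

The contribution is the proof. It uses none of the machinery just listed and no earlier result on H-type algebras. Beyond textbook algebra, its only input is the table of real Clifford algebras. It yields a closed formula (Theorem 2), from which Table 1 and its periodicity follow by substitution. Section 5, which is not needed for Theorem 1, completes the description of the full automorphism group and amends an auxiliary statement of [FM].

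The individual tools are classical:

- The passage to a Euclidean product is the usual construction of a Cartan involution.
- Ungraded tensor products of two Clifford algebras are used in [KS].
- The commutant of the even Clifford algebra is the Schur algebra of [AC, GM].
- Classical groups are viewed through algebras with involution, as in Weil [W].
- The averaging is that of the Frobenius–Schur indicator. For the type of an involution on a Clifford algebra, compare [KMRT, §8].
- The signature of an involution is read from its trace form, as in Lewis and Tignol [LT].

## 2. A uniform statement

Let $\mathrm{Cl}_{a,b}$ be the real Clifford algebra with $a$ generators of square $-1$ and $b$ generators of square $+1$. Define algebras $F_j$, for $j$ modulo $8$, by
$$F_0,\dots,F_7=\mathbb R,\ \mathbb C,\ \mathbb H,\ \mathbb H^2,\ \mathbb H,\ \mathbb C,\ \mathbb R,\ \mathbb R^2 .$$
We use the following standard facts [LM, Ch. I, §§3–4]. The algebra $\mathrm{Cl}_{a,b}$ is a full matrix algebra over $F_{a-b}$. For $a+b\geq1$, its even part $\mathrm{Cl}^0_{a,b}$ is a full matrix algebra over $F_{a-b-1}$. Moreover, over $\mathbb R$,
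$$\mathbb C\otimes\mathbb C\cong\mathbb C^2,\qquad \mathbb C\otimes\mathbb H\cong M_2(\mathbb C),\qquad \mathbb H\otimes\mathbb H\cong M_4(\mathbb R).\tag{1}$$

So $F_r\otimes F_{s-1}$ is a product of some number $c$ of copies of a matrix algebra over one division algebra $K$. Put
$$w=\frac{\dim K}{c},\qquad E=F_{r-s-1}.$$
Throughout, $\dim$ and $\operatorname{tr}$ are taken over $\mathbb R$.

**Theorem 2.** *We have $d^2=2^{n+1}w$. The group $G$ is given by Table 2, where*
$$k=2\ell\sqrt{\frac{w}{\dim E}},\qquad a+b=k,\qquad \frac{|a-b|}{k}=\frac{|\delta|}{\ell}.$$

**Table 2.** Congruences are modulo 8, and the cells marked – do not occur.

| $E$ | $n\equiv1,2,3$ | $n\equiv0,4$ | $n\equiv5,6,7$ |
|---|---|---|---|
| ℝ | Sp(k,ℝ) | – | O(a,b) |
| ℂ | Sp(k,ℂ) | U(a,b) | O(k,ℂ) |
| ℍ | Sp(a,b) | – | O\*(2k) |
| ℝ² | Sp(k,ℝ)² | GL(k,ℝ) | O(a,b)² |
| ℍ² | Sp(a,b)² | GL(k,ℍ) | O\*(2k)² |

We first recall how a classical group is recognised. An *involution* of an algebra is an $\mathbb R$-linear anti-automorphism of square one. The *signature* of a real quadratic form is the number of positive squares minus the number of negative squares. We write $\operatorname{Tr}$ for the sum of the diagonal entries of a matrix.

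**Lemma** (standard). *Let $\sigma$ be an involution of $M_k(D)$, where $D=\mathbb R,\mathbb C$ or $\mathbb H$. Then $\{A:\sigma(A)A=1\}$ is the group in row $D$ of Table 2, in the left, middle or right column according as $\operatorname{tr}\sigma$ is negative, zero or positive. If this group has parameters $(a,b)$, then $a+b=k$ and the form $\operatorname{Re}\operatorname{Tr}(\sigma(X)X)$ has signature $(a-b)^2\dim D$.*

*Proof.* There are four cases: real, complex linear, complex antilinear and quaternionic. Let $X^*$ be the transpose in the first two and the conjugate transpose in the last two.

By the Skolem–Noether theorem, $\sigma(X)=\Phi^{-1}X^*\Phi$ for some invertible $\Phi$. From $\sigma^2=1$ we get $\Phi^*=\lambda\Phi$, with $\lambda$ central and $\lambda\lambda^*=1$. In the antilinear case we rescale $\Phi$ so that $\lambda=1$. In the other cases $\lambda=\pm1$.

The group is $\{A:A^*\Phi A=\Phi\}$. By the normal forms of bilinear and sesquilinear forms, in the four cases it is

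- O(a,b), O(k,ℂ), U(a,b), Sp(a,b) if $\lambda=1$;
- Sp(k,ℝ), Sp(k,ℂ), –, O\*(2k) if $\lambda=-1$.

Since $\Phi\sigma(X)=\lambda(\Phi X)^*$, the map $\sigma$ is conjugate to $X\mapsto\lambda X^*$. Only diagonal entries contribute to the trace of the latter, which is $\lambda k,\ 2\lambda k,\ 0,\ -2\lambda k$ in the four cases. This gives the columns.

For the last assertion, change basis so that $\Phi$ is diagonal, with $a$ entries $h_i=1$ and $b$ entries $h_i=-1$. The form becomes $\sum_{i,j}h_ih_j|X_{ij}|^2$. ∎

## 3. Proof of Theorem 2

### Step 1. A Euclidean product

The $J_i$ generate a finite group. Choose a Euclidean product $(\cdot,\cdot)_0$ invariant under it, and write $\langle x,y\rangle=(Sx,y)_0$ with $S$ symmetric and invertible. The identity $\langle J_ix,J_iy\rangle=\varepsilon_i\langle x,y\rangle$ says that $SJ_i=\varepsilon_iJ_iS$. Hence $|S|=(S^2)^{1/2}$ commutes with every $J_i$. Put
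$$\eta=S|S|^{-1},\qquad (x,y)=(|S|x,y)_0,\qquad L_i=\eta J_i .$$
The operators $\eta$, $J_i$ and $L_i$ are orthogonal for the Euclidean product $(\cdot,\cdot)$, whose transpose we write as $X^T$. We have
$$\langle x,y\rangle=(\eta x,y),\qquad \langle J_ix,y\rangle=(L_ix,y).\tag{2}$$
From $\eta^2=1$ and $\eta J_i=\varepsilon_iJ_i\eta$ we get $L_iL_j=\varepsilon_iJ_iJ_j$, and therefore
$$L_i^2=-1,\qquad L_iL_j=-\varepsilon_i\varepsilon_jL_jL_i\quad(i\ne j),\qquad \eta L_i=\varepsilon_iL_i\eta.\tag{3}$$

Thus $L_1,\dots,L_r$ and $L_{r+1},\dots,L_n,\eta$ are two families of Clifford generators, and the two families commute. They make $V$ a module over
$$\mathcal A=\mathrm{Cl}_{r,0}\otimes\mathrm{Cl}_{s,1}\cong M_m(K)^c,\qquad\text{where } c\,m^2\dim K=2^{n+1}.$$

The generators are orthogonal, so $V$ is a Euclidean orthogonal sum of simple $\mathcal A$-modules, each of dimension $m\dim K$. The summands are $\eta$-invariant. By (2), they are nondegenerate and mutually orthogonal for $\langle\cdot,\cdot\rangle$, so they are admissible. Since this applies to every admissible module, the summands are minimal, and
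$$d=m\dim K,\qquad d^2=2^{n+1}w,\qquad \dim V=\ell d.$$

Suppose that $r\equiv3\pmod4$. Then $\kappa=L_1\cdots L_r=\eta J_1\cdots J_r$ is orthogonal, has square $1$ and commutes with $\mathcal A$. So the form $\langle J_1\cdots J_rx,y\rangle=(\kappa x,y)$ is symmetric. If $V$ is minimal, it is simple over $\mathcal A$, so $\kappa=\pm1$ and the form is definite. This justifies the definition of $p$ and $q$. For general $V$, the signature of the form is
$$\operatorname{tr}\kappa=\delta d.\tag{4}$$

### Step 2. Monomials

For $I\subseteq\{1,\dots,n\}$, let $L_I$ and $J_I$ be the products in increasing order of the indices. We claim that
$$\operatorname{tr}L_I=0\quad\text{unless } I=\varnothing,\ \text{ or } I=\{1,\dots,r\}\text{ with } r\equiv3\ (\mathrm{mod}\ 4).\tag{5}$$

An operator that anticommutes with an invertible operator has trace zero. In a Clifford algebra, an even monomial anticommutes with each generator it contains, and an odd monomial anticommutes with each generator it omits.

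Suppose that $I\ne\varnothing$ and $\operatorname{tr}L_I\neq0$. The $\mathrm{Cl}_{s,1}$-factor of $L_I$ omits $\eta$, so it must be empty. The $\mathrm{Cl}_{r,0}$-factor must then be $L_1\cdots L_r$ with $r$ odd. For $r\equiv1\pmod4$ this operator is skew and has trace zero. This proves (5).

If $j=|I|$ is odd, then $L_I=\pm\eta J_I$, so $(L_Ix,y)=\pm\langle J_Ix,y\rangle$. The adjoint of a product of $j$ anticommuting skew-adjoint operators is $(-1)^{j(j+1)/2}$ times that product. Hence $L_I^T=(-1)^{j(j+1)/2}L_I$. As $L_I$ is orthogonal,
$$L_I^2=(-1)^{j(j+1)/2}\qquad(j=|I|\text{ odd}).\tag{6}$$

### Step 3. $G$ is a unitary group

Consider the finite group of orthogonal operators
$$\Gamma=\{\pm L_I:|I|\text{ even}\}=\{\pm J_I:|I|\text{ even}\},$$
and let $B\subseteq\operatorname{End}V$ be its commutant. The algebra $B$ is stable under transposition and under conjugation by $L_1$. These two operations commute and have square one. So
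$$\theta(X)=L_1^{-1}XL_1,\qquad \sigma(X)=\theta(X)^T=L_1^{-1}X^TL_1$$
define an automorphism $\theta$ and an involution $\sigma$ of $B$. We claim that
$$G=\{A\in B:\sigma(A)A=1\}.\tag{7}$$

By (2), $A\in G$ means that $A^TL_iA=L_i$ for all $i$. In that case
$$L_i^{-1}L_j=(A^TL_iA)^{-1}(A^TL_jA)=A^{-1}L_i^{-1}L_jA,$$
so $A\in B$. For any $A\in B$ we have $L_i^{-1}A^TL_i=\sigma(A)$ for all $i$, so each of the $n$ equations reads $\sigma(A)A=1$. This proves (7).

The group $\Gamma$ spans the image of $\mathrm{Cl}^0_{r,s}$, which is a matrix algebra over $E$. If $E$ is a division algebra, Schur's lemma gives $B\cong M_k(E)$ for some $k$.

Now let $E=D^2$, with $D=\mathbb R$ or $\mathbb H$. Then $n$ is even, and the two minimal central idempotents of $\mathrm{Cl}^0_{r,s}$ act as $(1\pm\omega)/2$, where $\omega=J_1\cdots J_n$. They split $B$ into two matrix algebras over $D$.

Conjugation by $J_1$ preserves $B$ and sends $\omega$ to $-\omega$, so it interchanges the two factors. Thus again $B\cong M_k(E)$. This conjugation commutes with $\sigma$, because $J_1$ is orthogonal and $J_1L_1=\pm L_1J_1$. There are therefore two possibilities:

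- $\sigma$ interchanges the factors. Then $\operatorname{tr}\sigma=0$, and projection to one factor gives $G\cong\mathrm{GL}(k,D)$.
- $\sigma$ preserves the factors. Then $(B,\sigma)$ is the product of two isomorphic algebras with involution.

By the Lemma, in every case $G$ lies in row $E$ of Table 2, in the column given by the sign of $\operatorname{tr}\sigma$. It remains to find $k$, this sign, and $|a-b|$.

### Step 4. The three traces

Averaging over $\Gamma$ gives a projection of $\operatorname{End}V$ onto $B$:
$$P(X)=2^{1-n}\sum_{|I|\text{ even}}L_I^{-1}XL_I .$$
Up to sign, multiplication by $L_1$ exchanges the even and odd monomials. So
$$\theta P(X)=2^{1-n}\sum_{|I|\text{ odd}}L_I^{-1}XL_I,\qquad \sigma P(X)=2^{1-n}\sum_{|I|\text{ odd}}L_I^{-1}X^TL_I .$$

The traces of $1,\theta,\sigma$ on $B$ equal the traces of $P,\theta P,\sigma P$ on $\operatorname{End}V$. For orthogonal $g$, evaluation on matrix units shows that $X\mapsto g^{-1}Xg$ has trace $(\operatorname{tr}g)^2$, and that $X\mapsto g^{-1}X^Tg$ has trace $\operatorname{tr}(g^2)$. Now (4), (5) and (6) give
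$$\dim B=2^{1-n}(\ell d)^2,\tag{8}$$
$$\operatorname{tr}\theta=2^{1-n}(\delta d)^2,\tag{9}$$
$$\operatorname{tr}\sigma=2^{1-n}\ell d\left[-\binom n1+\binom n3-\cdots\right]=-2^{1-n/2}\,\ell d\,\sin\frac{n\pi}4 .\tag{10}$$
In (10), the bracket is minus the imaginary part of $(1+\sqrt{-1})^n$.

*Size.* By (8) and Step 1, $k^2\dim E=4\ell^2w$. This is the stated value of $k$.

*Type.* By (10), $\operatorname{tr}\sigma$ is negative for $n\equiv1,2,3$, zero for $n\equiv0,4$, and positive for $n\equiv5,6,7\pmod8$. These are the columns of Table 2.

*Signature.* Suppose that the group has parameters $(a,b)$. On $B$ consider the quadratic form
$$Q(X)=\operatorname{tr}_V(\sigma(X)X)=\operatorname{tr}_V(\theta(X)^TX).$$
It is positive definite where $\theta=1$ and negative definite where $\theta=-1$, so its signature is $\operatorname{tr}\theta$.

On each simple factor $M_k(D)$ of $B$, the functional $\operatorname{tr}_V$ is a positive multiple of $\operatorname{Re}\operatorname{Tr}$, since every module over that factor is a sum of copies of $D^k$. If there are two factors, they are $Q$-orthogonal and isomorphic as algebras with involution. The Lemma, (8) and (9) therefore give
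$$\left(\frac{a-b}{k}\right)^2=\frac{\operatorname{tr}\theta}{\dim B}=\left(\frac\delta\ell\right)^2 .$$
This proves Theorem 2. ∎

## 4. Proof of Theorem 1

The formula of Theorem 2 depends on $(r,s)$ only through $E$, $w$, $n\bmod8$ and $r\bmod4$. All four have periods $(8,0)$ and $(0,8)$. They also have period $(4,4)$. For $w$, this holds because $F_j\otimes\mathbb H$ is a matrix algebra over $F_{j+4}$ and $\mathbb H\otimes\mathbb H\cong M_4(\mathbb R)$.

It remains to substitute. The list of the $F_j$ and (1) give the following triples $(E,\ w,\ k/\ell)$.

| $r$ | $s=0$ | $s=1$ | $s=2$ | $s=3$ |
|---|---|---|---|---|
| 0 | ℝ², ½, 1 | ℝ, 1, 2 | ℂ, 2, 2 | ℍ, 4, 2 |
| 1 | ℝ, 1, 2 | ℝ², 2, 2 | ℝ, 1, 2 | ℂ, 2, 2 |
| 2 | ℂ, 2, 2 | ℝ, 4, 4 | ℝ², 2, 2 | ℝ, 1, 2 |
| 3 | ℍ, 1, 1 | ℂ, 2, 2 | ℝ, 1, 2 | ℝ², ½, 1 |
| 4 | ℍ², 2, 1 | ℍ, 4, 2 | ℂ, 2, 2 | ℝ, 1, 2 |
| 5 | ℍ, 1, 1 | ℍ², 2, 1 | ℍ, 1, 1 | ℂ, 2, 2 |
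| 6 | ℂ, ½, 1 | ℍ, 1, 1 | ℍ², 2, 1 | ℍ, 4, 2 |
| 7 | ℝ, ¼, 1 | ℂ, ½, 1 | ℍ, 1, 1 | ℍ², 2, 1 |

If $r\equiv3\pmod4$, then $(a,b)=\frac k\ell(p,q)$ up to order. Otherwise $\ell=p$ and $a=b=k/2$. With these values, Table 2 becomes Table 1. ∎

For example, at $(r,s)=(3,1)$ we have $E=F_1=\mathbb C$ and $n=4$, so $G=\mathrm U(a,b)$. Since $F_3\otimes F_0=\mathbb H^2$, we get $w=2$ and $k=2\ell$. Hence $G=\mathrm U(2p,2q)$.

## 5. The full automorphism group

The centre of $\mathfrak n_{r,s}(V)$ is $Z$, because $J_1$ is invertible. So the automorphisms are the maps
$$(x,z)\mapsto(Ax,\ f(x)+Cz),$$
where $f\in\operatorname{Hom}(V,Z)$ is arbitrary and $A,C$ are invertible with $[Ax,Ay]=C[x,y]$. Let $\widetilde G$ be the group of such pairs $(A,C)$, and let $\Lambda$ be the group of all $C$ that occur. Then
$$\operatorname{Aut}\mathfrak n_{r,s}(V)=\operatorname{Hom}(V,Z)\rtimes\widetilde G,\qquad 1\to G\to\widetilde G\to\Lambda\to1 .$$

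A *similitude* of $Z$ is a linear map that multiplies the form by a nonzero constant. Let $\mathrm O^+(r,s)$ consist of the products of reflections in which an even number of factors are reflections in positive vectors.

**Theorem 3.** *If $\delta=0$, then $\Lambda$ is the group of all similitudes of $Z$. If $\delta\ne0$, then $\Lambda=\mathbb R_{>0}\cdot\mathrm O^+(r,s)$.*

*Proof.* Put $L_z=\eta J_z$. Say that $C\in\mathrm{GL}(Z)$ *lifts* if some invertible $A$ satisfies $A^TL_zA=L_{Cz}$ for all $z$. By (2), $\Lambda$ consists of the adjoints of the maps that lift. Both groups in the statement are stable under adjoints, so it suffices to find the group of maps that lift.

We have $|\det L_z|=|\langle z,z\rangle|^{(\dim V)/2}$. So if $C$ lifts, then $\langle Cz,Cz\rangle^2=\mu^2\langle z,z\rangle^2$ for a constant $\mu>0$. Factoring this polynomial identity shows that $C$ is a similitude. Its multiplier can be negative only if $r=s$.

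Scalars $A$ lift all positive scalars. Let $\langle v,v\rangle=\pm1$, and let $\rho_v$ be the reflection in $v$. The identity
$$-J_vJ_zJ_v=-\langle v,v\rangle J_{\rho_vz}$$
shows that $A=J_v$ lifts $-\langle v,v\rangle\rho_v$. Hence all of $\mathbb R_{>0}\cdot\mathrm O^+(r,s)$ lifts.

Reflections generate $\mathrm O(r,s)$. The remaining cosets of similitudes are therefore represented by $\rho=\rho_{z_1}$ if $r\geq1$, and also by $\pi$ and $\rho\pi$ if $r=s$. Here $\pi$ exchanges $z_i$ and $z_{r+i}$ for all $i\le r$. Let $C$ be one of these representatives and put $L_i'=L_{Cz_i}$. The $L'_i$ are a signed permutation of the $L_i$, and they satisfy the first two relations in (3).

Suppose that $\delta=0$. By (4) and (5), all nonempty monomials in either family have trace zero. The two families thus give orthogonal representations, with equal characters, of the finite group generated by the standard generators of $\mathrm{Cl}_{r,0}\otimes\mathrm{Cl}_{s,0}$. These representations are isomorphic. The orthogonal factor in the polar decomposition of an isomorphism gives $A$ with $A^TL_iA=L_i'$. So $C$ lifts.

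Suppose that $\delta\ne0$ and $A^TL_iA=L_i'$ for all $i$. Form the alternating product $L'_1(L'_2)^{-1}L'_3\cdots L'_r$. Since inverting a generator only changes its sign, we get
$$\kappa':=L_1'\cdots L_r'=A^T\kappa A .$$
Both $\kappa$ and $\kappa'$ are symmetric with square $1$, so Sylvester's law gives $\operatorname{tr}\kappa'=\operatorname{tr}\kappa=\delta d$. But $\operatorname{tr}\kappa'=-\delta d$ for $C=\rho$, and $\operatorname{tr}\kappa'=0$ for $C=\pi$ or $\rho\pi$, by (5). So $C$ does not lift. ∎

**Remark.** Section 3.2 of the arXiv version of [FM] states that, up to dilations, the group induced on the centre is always $\mathrm O(r,s)$. Theorem 3 amends this in two situations. The group is smaller when $\delta\neq0$, as is classical for the quaternionic Heisenberg algebras. It is larger when $r=s$ and $\delta=0$. Neither point affects Table 1.
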